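\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}

\title{A direct proof of Gershgorin-type spectral inclusions for matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof, with the original constants, of the $\tau$ and $\tau_1$ inclusion theorems of Chandler-Wilde and Lindner for the spectra and pseudospectra of finite matrices. The proof rests on one identity for weighted copies of a singular vector, and it uses no infinite matrices and no optimisation of weights. The original argument yields one of the inclusions, the one built from full-size square submatrices only, with a larger radius than stated. We obtain the stated radius by giving the weights a geometric tail.
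\end{abstract}

\section{Introduction, the main results, and related work}

Let $A=[a_{ij}]_{i,j=1}^N$ be a square complex matrix, partitioned into $N>1$ block rows and columns, with square diagonal blocks of arbitrary sizes. All norms are $2$-norms. For a matrix $F$ and $\eps\ge0$ put
\[
\nu(F):=\min_{\|z\|=1}\|Fz\|,\qquad
\Spec_\eps A:=\{\lambda\in\C:\nu(A-\lambda I)\le\eps\}.
\]
Thus $\Spec_\eps A$ is the closed $\eps$-pseudospectrum, and $\Spec_0A$ is the spectrum. Chandler-Wilde and Lindner \cite{CL} enclose these sets in unions of pseudospectra of submatrices. Our purpose is to give an elementary proof of their two main theorems, Theorems 1.1 and 1.6 of \cite{CL}.

Split $A=B+C$, where $B=[b_{ij}]$ retains the blocks $a_{ij}$ with $|i-j|\le1$ and is zero elsewhere. Let
\[
r_L:=\max_i\|b_{i+1,i}\|,\qquad r_U:=\max_i\|b_{i,i+1}\|,\qquad r:=r_L+r_U,
\]
and write $r_L=\alpha r$ and $r_U=\beta r$, so that $\alpha+\beta=1$. (If $r=0$, take $\alpha=\beta=\frac12$.)

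The theorems are stated in \S\ref{sec:tau} and \S\ref{sec:tau1}, and \S\ref{sec:earlier} compares our proof with earlier ones. In \S\ref{sec:tools} we write down the weights that we need. The work is done in \S\ref{sec:local}, which bounds the lower norms of submatrices of $B$. The theorems are read off from these bounds in \S\ref{sec:main}.

\subsection{The $\tau$ method: square submatrices}\label{sec:tau}

Let $B_{n,k}:=[b_{ij}]_{i,j=k+1}^{k+n}$, for $0\le k\le N-n$. Let $\mathcal S_n$ consist of these matrices together with the shorter end sections $B_{m,0}$ and $B_{m,N-m}$, $1\le m<n$. Following \cite{CL}, let $\theta_n$ be the root in $[\frac{\pi}{2n+1},\frac{\pi}{n+2}]$ of
\begin{equation}\label{eq:theta}
2\sin(\theta/2)\cos\big((n+\tfrac12)\theta\big)+\alpha\beta\sin\big((n-1)\theta\big)=0,
\end{equation}
and set $\eta_n:=2r\sin(\theta_n/2)$ and $\eps_n:=\eta_n+\|C\|$. Define
\[
\sigma^n_\eps(A):=\bigcup_{S\in\mathcal S_n}\Spec_{\eps+\eps_n}S,\qquad
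\widehat\sigma^n_\eps(A):=\bigcup_{k=0}^{N-n}\Spec_{\eps+\eps_{n-2}}B_{n,k}\quad(n\ge3).
\]
The inclusion set $\Sigma^n_\eps(A)$ is $\sigma^n_\eps(A)$ if $n\le2$, and $\sigma^n_\eps(A)\cap\widehat\sigma^n_\eps(A)$ if $n\ge3$.

\begin{theorem}[\bf The $\tau$ method]\label{thm:tau}
If $\eps\ge0$ and $1\le n<N$, then $\Spec_\eps A\subset\Sigma^n_\eps(A)$.
\end{theorem}

\subsection{The $\tau_1$ method: rectangular submatrices}\label{sec:tau1}

Let $B^+_{n,k}$ be formed from block rows $k,\dots,k+n+1$ and block columns $k+1,\dots,k+n$ of $B$, where rows $0$ and $N+1$ are read as zero rows. Form $I^+_{n,k}$ from the identity matrix in the same way. Set $\eta'_n:=2r\sin(\pi/(2n+2))$ and $\eps'_n:=\eta'_n+\|C\|$, and define
\[
\Gamma^n_\eps(A):=\bigcup_{k=0}^{N-n}\big\{\lambda\in\C:\nu(B^+_{n,k}-\lambda I^+_{n,k})\le\eps+\eps'_n\big\}.
\]

\begin{theorem}[\bf The $\tau_1$ method]\label{thm:tau1}
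If $\eps\ge0$ and $1\le n<N$, then
\[
\Spec_\eps A\subset\Gamma^n_\eps(A)\subset\Spec_{\eps+\eps'_n+\|C\|}A.
\]
\end{theorem}

This is slightly stronger than the statement in \cite{CL}, which has $2\|C\|$ in the last set.

\subsection{Earlier proofs and what is new here}\label{sec:earlier}

The proof in \cite{CL} embeds the matrix, in two different ways, into bi-infinite matrices. It applies to these the localisation and weight-minimisation results of Chandler-Wilde, Chonchaiya and Lindner \cite[\S3 and \S5]{CCL}, extended to blocks of varying size. It then returns to the finite matrix by an analysis of the sections that overlap its ends. We know of no other proof for finite matrices.

The idea of multiplying an approximate null vector by the translates of a weight, and averaging, is due to \cite{CCL}, which builds on Chonchaiya's 2010 thesis. The constants $\eta_n$ and $\eta_n'$ come from the same source. Averaging arguments of this kind have since been developed on groups \cite{CLS} and, independently, on discrete point sets \cite{HMT}; the introduction of \cite{BLW} surveys them. For $\Gamma^n_\eps$ and $\sigma^n_\eps$ our proof is this known argument, reduced to one identity and one triangle inequality and applied to the finite matrix itself.

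For $\widehat\sigma^n_\eps$ something more is needed, as Remark \ref{rem:gap} explains. The geometric tail that we use there appears to be new. The accompanying exact summation of cross terms is in the spirit of the IMS localisation formula \cite[Chapter 3]{CFKS}. No result from any of these works is used in our proofs.

\begin{remark}[\bf The radius in $\widehat\sigma^n_\eps$]\label{rem:gap}
The penalty attached in \cite{CL} to a unit weight $(w_1,\dots,w_n)$, with $w_0=w_{n+1}=0$, is
\[
r_L\Big(\sum_{j=1}^n(w_{j-1}-w_j)^2\Big)^{1/2}+r_U\Big(\sum_{j=1}^n(w_{j+1}-w_j)^2\Big)^{1/2}.
\]
The proof of \cite[Theorem 4.1]{CL} imposes $w_1=w_n=0$, and identifies the resulting infimum with the unconstrained one for weights of length $n-2$. Under this constraint, however, each sum contains both $w_2^2$ and $w_{n-1}^2$. The infimum is therefore $\eta'_{n-2}$, which exceeds $\eta_{n-2}$ when $r>0$. For $n=3$ the constraint forces $w=\pm(0,1,0)$, with penalty $\sqrt2\,r$, whereas $\eta_1=r$. Theorem \ref{thm:tau} is nevertheless true as stated; Theorem \ref{thm:local}(c) below supplies the missing step.
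\end{remark}

\section{Notations and tools}\label{sec:tools}

\paragraph{The lower norm.} We use the elementary bound $|\nu(F)-\nu(F')|\le\|F-F'\|$. Let $K_k:=\{k+1,\dots,k+n\}$. If $0\le k\le N-n$ and the block vector $z$ is supported in $K_k$, then $B^+_{n,k}$ applied to $z|_{K_k}$ has the same norm as $Bz$, while $B_{n,k}$ applied to $z|_{K_k}$ gives the blocks of $Bz$ indexed by $K_k$. We write $\langle\cdot,\cdot\rangle$ for the real part of the inner product.

\paragraph{Two weights.} We need only exhibit suitable weights; it does not matter whether they are optimal.

\begin{lemma}\label{lem:weights}
Let $n\ge1$.
\begin{enumerate}
\item[(i)] The numbers $v_j:=\sin(j\pi/(n+1))$ satisfy $v_0=v_{n+1}=0$ and
\[
\sum_{j=1}^{n+1}(v_j-v_{j-1})^2=4\sin^2\Big(\frac{\pi}{2n+2}\Big)\sum_{j=1}^nv_j^2.
\]
\item[(ii)] The numbers $v_j:=\sin(j\theta_n)-\beta\sin((j-1)\theta_n)$ satisfy $v_1\ne0$ and
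\[
\alpha v_1^2+\sum_{j=2}^n(v_j-v_{j-1})^2+\beta v_n^2=4\sin^2\Big(\frac{\theta_n}2\Big)\sum_{j=1}^nv_j^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $2v_j-v_{j-1}-v_{j+1}=4\sin^2(\theta/2)\,v_j$, with $\theta=\pi/(n+1)$ or $\theta=\theta_n$. Multiplying by $v_j$ and summing gives
\[
v_1(v_1-v_0)+\sum_{j=2}^n(v_j-v_{j-1})^2+v_n(v_n-v_{n+1})=4\sin^2(\theta/2)\sum_{j=1}^nv_j^2 .
\]
This proves (i). In (ii) we have $v_1=\sin\theta>0$ and $v_0=\beta v_1$. Also
\[
v_{n+1}-\alpha v_n=\sin((n+1)\theta)-\sin(n\theta)+\alpha\beta\sin((n-1)\theta),
\]
which is the left side of \eqref{eq:theta} and so vanishes.
\end{proof}

\section{Lower norms of submatrices}\label{sec:local}

\begin{theorem}[\bf Localisation of $\nu(B)$]\label{thm:local}
Let $B$ be block-tridiagonal, let $1\le n<N$, and let $k$ range over $0,\dots,N-n$. Then
\begin{enumerate}
\item[(a)] $\nu(B)\le\min_k\nu(B^+_{n,k})\le\nu(B)+\eta'_n$;
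\item[(b)] $\min_{S\in\mathcal S_n}\nu(S)\le\nu(B)+\eta_n$;
\item[(c)] $\min_k\nu(B_{n,k})\le\nu(B)+\eta_{n-2}$, provided that $n\ge3$.
\end{enumerate}
\end{theorem}

If $r=0$ then $B$ is block-diagonal and all three minima equal $\nu(B)$. So we may rescale and assume that $r=1$. In each part, $\delta$ will denote the minimum in question. It suffices to prove the upper bounds with $\nu(B)$ replaced by an arbitrary $\eps>\nu(B)$.

Choose a unit block vector $x$ with $\|Bx\|\le\eps$, and put $x_0=x_{N+1}=0$. For $1\le i\le N$ write
\[
(Bx)_i=\eps y_i,\qquad b_{i,i-1}x_{i-1}=\alpha\ell_i,\qquad b_{i,i+1}x_{i+1}=\beta u_i,
\]
where $\ell_1=u_N=0$, and where $\ell=0$ if $\alpha=0$ and $u=0$ if $\beta=0$. Then
\begin{equation}\label{eq:sizes}
\|y\|\le1,\qquad\|\ell_i\|\le\|x_{i-1}\|,\qquad\|u_i\|\le\|x_{i+1}\|.
\end{equation}
Given a real weight $w\in\ell^2(\Z)$ and $k\in\Z$, let $x^k:=(w_{i-k}x_i)_{i=1}^N$. Then $\sum_k\|x^k\|^2=\|w\|^2$. Subtracting $w_{i-k}(Bx)_i$ from $(Bx^k)_i$ removes the diagonal block of $B$, and gives our basic identity: with $j=i-k$,
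\begin{equation}\label{eq:key}
(Bx^k)_i=z_{ij}:=\eps w_j\,y_i+\alpha(w_{j-1}-w_j)\,\ell_i+\beta(w_{j+1}-w_j)\,u_i .
\end{equation}
Each term on the right is a function of $j$ times a function of $i$, so its $\ell^2$ norm factorises. By the triangle inequality and \eqref{eq:sizes}, for every $J\subset\Z$,
\begin{equation}\label{eq:triangle}
\Big(\sum_{i=1}^N\sum_{j\in J}\|z_{ij}\|^2\Big)^{1/2}\le\eps\|w\|
+\alpha\Big(\sum_{j\in J}(w_{j-1}-w_j)^2\Big)^{1/2}
+\beta\Big(\sum_{j\in J}(w_{j+1}-w_j)^2\Big)^{1/2}.
\end{equation}

\begin{proof}[\bf Proof of (a)]
The lower bound holds because $\nu(B^+_{n,k})$ is the minimum of $\|Bz\|$ over unit vectors supported in $K_k$. For the upper bound, let $w$ be $(v_1,\dots,v_n)$ from Lemma \ref{lem:weights}(i), extended by zero. Every $x^k$ is supported in one of $K_0,\dots,K_{N-n}$, so $\delta\|x^k\|\le\|Bx^k\|$. Square, sum over $k$, and apply \eqref{eq:triangle} with $J=\Z$. The result is $\delta\|w\|\le(\eps+\eta'_n)\|w\|$.
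\end{proof}

\begin{proof}[\bf Proof of (b)]
Let $w$ be $(v_1,\dots,v_n)$ from Lemma \ref{lem:weights}(ii), extended by zero. The vector $x^k$ is supported in $K_k\cap\{1,\dots,N\}$, which is either empty or the index set of a member of $\mathcal S_n$. Hence $\delta^2\|x^k\|^2$ is at most the sum of $\|(Bx^k)_i\|^2$ over this set. Sum over $k$ and apply \eqref{eq:triangle} with $J=\{1,\dots,n\}$. By concavity of the square root,
\[
\delta\|w\|\le\eps\|w\|+\Big(\alpha w_1^2+\sum_{j=2}^n(w_j-w_{j-1})^2+\beta w_n^2\Big)^{1/2}=(\eps+\eta_n)\|w\|.\qedhere
\]
\end{proof}

In (b), the jump of $w$ from $w_n$ to $0$ costs little because row $k+n+1$ is discarded. In (c) this row cannot be discarded when $k<0$, since it belongs to $B_{n,0}$. For these $k$ we let the weight decay geometrically until the end of $B_{n,0}$ is reached.

\begin{proof}[\bf Proof of (c)]
Reversing the order of the blocks exchanges $\alpha$ and $\beta$ and changes neither side of (c). So assume that $\alpha\ge\beta$, and write $\eta:=\eta_{n-2}$.

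\medskip\noindent\emph{Step 1: the weight.} Take $v$ from Lemma \ref{lem:weights}(ii), with $n-2$ in place of $n$. Let $(w_1,\dots,w_n)$ be a unit vector proportional to
\[
(\beta v_1,\ v_1,\dots,v_{n-2},\ v_{n-2}).
\]
Put $w_j:=0$ for $j\le0$, and $w_j:=q^{j-n}w_n$ for $j>n$, where $q:=\alpha/(1+\eps)$. Write
\[
\Delta_j:=w_j-w_{j-1},\qquad E:=\sum_{j\le n}\Delta_j^2,\qquad d:=w_n^2,
\]
and note that $\Delta_n=0$. Before normalisation, $\Delta_1^2+\Delta_2^2=(\beta^2+\alpha^2)v_1^2\le\alpha v_1^2$. So the lemma gives the first of the bounds
\begin{equation}\label{eq:Ed}
E+\beta d\le\eta^2,\qquad E+d=2\sum_{j\le n}w_j\Delta_j\le2\sqrt E\le2\eta,
\end{equation}
and the second follows by Cauchy--Schwarz. For the tail we have $\sum_{j>n}w_j^2=dg$ and $\sum_{j>n}\Delta_j^2=ds$, where
\[
g:=\frac{q^2}{1-q^2}=\frac{\alpha^2}{(\eps+\beta)(1+\eps+\alpha)},\qquad
s:=\frac{1-q}{1+q}=\frac{\eps+\beta}{1+\eps+\alpha}\in(0,1).
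\]
These numbers satisfy
\begin{equation}\label{eq:gs}
2(\eps+\beta)g=\alpha(1-s),\qquad(2+\eps)s=\eps+\beta+\beta s.
\end{equation}

\noindent\emph{Step 2: the test vectors.} Let $m_k:=n+\max(k,0)$, and obtain $\tilde x^k$ from $x^k$ by setting the blocks with $i>m_k$ to zero. If $k'$ is the element of $\{0,\dots,N-n\}$ nearest to $k$, then $\tilde x^k$ is supported in $K_{k'}$, and $\max K_{k'}\le m_k$. Hence
\[
\delta^2\|\tilde x^k\|^2\le\sum_{i\le m_k}\|(B\tilde x^k)_i\|^2 .
\]
With $j=i-k$, the condition $i\le m_k$ means that $i\le n$ or $j\le n$. In particular $\sum_k\|\tilde x^k\|^2\ge\sum_{j\le n}w_j^2=1$. Summing over $k$ and collecting the terms from each row $i$, we obtain
\[
\delta^2\le\sum_{i=1}^NR_i,\qquad R_i:=\sum_{k:\ i\le m_k}\|(B\tilde x^k)_i\|^2 .
\]
For $i<m_k$ we have $(B\tilde x^k)_i=z_{ij}$. For $i=m_k$ the term $\beta w_{j+1}u_i$ is missing from \eqref{eq:key}, which leaves $w_j(\eps y_i-\beta u_i)-\alpha\Delta_j\ell_i$. This happens when $i\ge n=j$, where $\Delta_j=0$, and when $i=n<j$, where $-\alpha\Delta_j=(\eps+\beta)w_j$. Therefore
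\begin{align*}
R_i&=\sum_{j\in\Z}\|z_{ij}\|^2, &&i<n,\\
R_i&=\sum_{j<n}\|z_{ij}\|^2+d\|\eps y_i-\beta u_i\|^2+\mathbf 1_{i=n}\,dg\,\|\eps(y_i+\ell_i)+\beta(\ell_i-u_i)\|^2, &&i\ge n.
\end{align*}

\noindent\emph{Step 3: one row.} Fix $i$ and drop it from the notation $y_i,\ell_i,u_i,z_{ij}$. Put
\[
F:=-\alpha\langle y,\ell\rangle-\beta\langle y,u\rangle,\qquad
G:=\alpha\|\ell\|^2+\beta\|u\|^2,\qquad
M:=\tfrac12(\|y\|^2+G),
\]
so that
\begin{equation}\label{eq:MF}
M-F=\tfrac\alpha2\|y+\ell\|^2+\tfrac\beta2\|y+u\|^2\ge0 .
\end{equation}
Expanding \eqref{eq:key}, and applying convexity to the square of its last two terms, we get
\[
\|z_j\|^2\le\eps^2w_j^2\|y\|^2-2\eps\alpha w_j\Delta_j\langle y,\ell\rangle+2\eps\beta w_j\Delta_{j+1}\langle y,u\rangle
+\alpha\Delta_j^2\|\ell\|^2+\beta\Delta_{j+1}^2\|u\|^2 .
\]
The cross terms can be summed exactly, because
\[
2w_j\Delta_j=w_j^2-w_{j-1}^2+\Delta_j^2,\qquad 2w_j\Delta_{j+1}=w_{j+1}^2-w_j^2-\Delta_{j+1}^2 .
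\]
Over $j\in\Z$ these two expressions sum to $E+ds$ and $-(E+ds)$. Over $j<n$ they sum to $E+d$ and $d-E$. Inserting this into the formulae for $R_i$ gives
\begin{equation}\label{eq:R}
R_i\le\eps^2\|y\|^2+E(G+\eps F)+d\,\Psi,
\end{equation}
where
\[
\Psi:=\begin{cases}
\eps^2g\|y\|^2+s(G+\eps F),&i<n,\\
\eps F+\beta^2\|u\|^2+\mathbf 1_{i=n}\,g\,\|\eps(y+\ell)+\beta(\ell-u)\|^2,&i\ge n.
\end{cases}
\]
We claim that, for every $i$,
\begin{equation}\label{eq:Psi}
\Psi\le\eps M+\beta^2\|u\|^2+\alpha\beta\big(\mathbf 1_{i\le n}\|\ell\|^2+\mathbf 1_{i=n}\|u\|^2\big).
\end{equation}
For $i>n$ this is just $F\le M$. For $i=n$, use convexity, then $(\eps+\beta)g\le\alpha/2$ from \eqref{eq:gs}, and then \eqref{eq:MF}:
\[
g\|\eps(y+\ell)+\beta(\ell-u)\|^2\le\tfrac\alpha2\big(\eps\|y+\ell\|^2+\beta\|\ell-u\|^2\big)
\le\eps(M-F)+\alpha\beta(\|\ell\|^2+\|u\|^2).
\]
For $i<n$, \eqref{eq:gs} gives $2\eps g+s\le1$ and $(2+\eps)s\le\eps+2\beta$. Together with $F\le M$, this yields
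\[
\Psi\le\tfrac\eps2(2\eps g+s)\|y\|^2+\tfrac12(2+\eps)sG\le\eps M+\beta G.
\]
So \eqref{eq:Psi} holds in all three cases.

\medskip\noindent\emph{Step 4: all rows.} By \eqref{eq:sizes}, each of $\|y\|^2$, $\|u\|^2$, $G$ and $M$ sums over $i$ to at most $1$. So does the bracket in \eqref{eq:Psi}, whose sum is at most $\sum_{i<n}\|x_i\|^2+\|x_{n+1}\|^2$. Hence \eqref{eq:R}, \eqref{eq:Psi} and \eqref{eq:Ed} give
\[
\delta^2\le\eps^2+E(1+\eps)+d(\eps+\beta^2+\alpha\beta)
=\eps^2+\eps(E+d)+(E+\beta d)\le(\eps+\eta)^2.\qedhere
\]
\end{proof}

\section{The proofs of the main results}\label{sec:main}

For $\lambda\in\C$, the matrix $B-\lambda I$ is block-tridiagonal and has the same $r_L$ and $r_U$ as $B$. Its square submatrices are $B_{m,k}-\lambda I$, and its rectangular ones are $B^+_{n,k}-\lambda I^+_{n,k}$. So Theorem \ref{thm:local} applies to it with unchanged constants. Moreover,
\begin{equation}\label{eq:pert}
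|\nu(A-\lambda I)-\nu(B-\lambda I)|\le\|C\|.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm:tau1}]
If $\lambda\in\Spec_\eps A$, then $\nu(B-\lambda I)\le\eps+\|C\|$ by \eqref{eq:pert}. The upper bound in Theorem \ref{thm:local}(a) now gives $\lambda\in\Gamma^n_\eps(A)$. If $\lambda\in\Gamma^n_\eps(A)$, the lower bound in (a) gives $\nu(B-\lambda I)\le\eps+\eps'_n$. Then $\nu(A-\lambda I)\le\eps+\eps'_n+\|C\|$ by \eqref{eq:pert}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:tau}]
If $\lambda\in\Spec_\eps A$, then again $\nu(B-\lambda I)\le\eps+\|C\|$. Theorem \ref{thm:local}(b) gives $\lambda\in\sigma^n_\eps(A)$. If $n\ge3$, Theorem \ref{thm:local}(c) gives $\lambda\in\widehat\sigma^n_\eps(A)$ as well.
\end{proof}

\section{Conclusion and possible extensions}

All the inclusions follow from the identity \eqref{eq:key}. For $\Gamma^n_\eps$ and $\sigma^n_\eps$ the triangle inequality finishes the proof, while for $\widehat\sigma^n_\eps$ we also add a tail to the weight and keep the cross terms.

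The proof of Theorem \ref{thm:local} never uses that the blocks are finite-dimensional. With $\nu$ defined as an infimum, it therefore applies to blocks that are bounded operators between Hilbert spaces. We leave open whether (c) remains true with $\eta_n$ in place of $\eta_{n-2}$. If it does, the end sections could be omitted from $\sigma^n_\eps(A)$ at no cost.

\end{document}
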